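\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks, citecolor = blue]{hyperref}
\usepackage{enumerate}
\usepackage[margin=1.35in]{geometry}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\calO}{\mathcal O}
\newcommand{\calG}{\mathcal G}
\newcommand{\calM}{\mathcal M}
\newcommand{\calU}{\mathcal U}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
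\numberwithin{rem}{section}
\numberwithin{equation}{section}

\begin{document}

\title{Linear relations among theta series of quaternion orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hashimoto conjectured that the weight $2$ theta series of the Eichler orders of a
given level in a definite quaternion algebra $B/\Q$ satisfy the same linear
relations as the weight $3/2$ theta series of those orders.  Arakawa and B\"ocherer
proved this in squarefree level by showing that a certain space of weight one
forms is zero.  In general level that space need not be zero.

We obtain: (i) the conjecture in every level when $B$ ramifies at a prime
$p \not\equiv 3 \bmod 4$, and in fact its analogue for every genus of orders
maximal at $p$; (ii) for the other algebras, the conjecture in every level that is
not divisible by the square of a large prime; (iii) for those same algebras,
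explicit relations showing that the statement fails if several genera are allowed;
and (iv) the nonvanishing of some central triple product $L$-values in
non-squarefree level.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $B$ be a definite quaternion algebra over $\Q$ of discriminant $D$, with reduced
norm $\nr$ and reduced trace $\tr$.  For an order $\calO$ of $B$, the function
$Q(x) = 4\nr(x) - \tr(x)^2$ is a positive definite ternary form on $\calO/\Z$.
With $q = e^{2\pi i \tau}$, put
\[ \theta_\calO = \sum_{x \in \calO} q^{\nr(x)} = \sum_{n \ge 0} r_\calO(n) q^n,
\qquad
g_\calO = \sum_{x \in \calO/\Z} q^{Q(x)} = \sum_{m \ge 0} a_\calO(m) q^m. \]
These are modular forms of weights $2$ and $3/2$.  A class in $\calO/\Z$ on which $Q$
takes the value $4n - t^2$ contains exactly one element of trace $t$, so
\begin{equation} \label{eq:r-a}
 r_\calO(n) = \sum_{t \in \Z} a_\calO(4n - t^2).
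\end{equation}
Thus a linear relation among the $g_\calO$ implies the same relation among the
$\theta_\calO$.  We say that a family of orders has property (H) if the converse holds,
i.e., if for all $\calO_1, \ldots, \calO_n$ in the family and all $c_i \in \C$,
\begin{equation} \tag{H}
 \sum c_i \theta_{\calO_i} = 0 \quad \Longrightarrow \quad \sum c_i g_{\calO_i} = 0.
\end{equation}
The families of interest are \emph{genera}, i.e., local isomorphism classes of
orders in $B$.  For instance, for $N$ prime to $D$, the Eichler orders of
level $(D,N)$, meaning those of index $N$ in a maximal order, form a genus.

\subsection{Hashimoto's conjecture: some history}

The theta series of the non-isomorphic orders in a genus can be linearly dependent,
already for maximal orders.  In weight $3/2$ the dependence has an arithmetic
explanation.  By Gross \cite{gross} in prime level, and B\"ocherer and
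Schulze-Pillot \cite{BSP} in squarefree level, it is governed by the vanishing of
central values $L(1,f)$ of weight $2$ newforms.

Hashimoto \cite{hashimoto} conjectured that no further relations appear in weight
$2$, i.e., that the Eichler orders of level $(D,N)$ have property (H).  His
conjecture involves two more series.  One is a Jacobi form whose coefficients
are the $a_\calO(m)$, so it has the same relations as $g_\calO$.  The other is the theta
series of the trace zero sublattice, which Luo, Wang and Zhou \cite{LWZ} compare
with $g_\calO$ when $4 \nmid DN$.  In this paper, ``Hashimoto's conjecture'' always
means the remaining assertion (H).

Arakawa and B\"ocherer \cite{AB:crelle} proved the conjecture for squarefree $N$
(see also Kramer \cite{kramer} for prime level).  For arbitrary level, and for
more general orders, the question was recently taken up in \cite{LWZ}, where it
is rephrased in terms of Jacobi forms and left open.

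\subsection{Connection with forms of weight one}

Formula \eqref{eq:r-a} is the restriction of a Jacobi form of weight $2$ and index $1$
to $z=0$.  Arakawa and B\"ocherer \cite{AB:note} identified the kernel of this
restriction with a space of modular forms of weight one.  Concretely, if
$\sum c_i \theta_{\calO_i} = 0$, then
\begin{equation} \label{eq:intro-fact}
 \sum c_i g_{\calO_i} = f \cdot \sum_{t \in \Z} (-1)^t q^{t^2}
\end{equation}
for a weight one form $f$ all of whose exponents are $3 \bmod 4$.  In squarefree level
there is no such $f \ne 0$, and one never has to use that the left side comes from a
quaternion algebra.  In general level such $f$ do exist, so a different argument is
needed.

We compare the two sides of \eqref{eq:intro-fact} at a prime $p \mid D$.  By the
Jacquet--Langlands correspondence, the Hecke eigenvalues occurring on the left are those
of forms which are special (Steinberg) at $p$.  A form of weight one, on the other hand,
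is never special at any prime.  When $p \equiv 1 \bmod 4$, we show that these two facts force
$f=0$, whatever the orders look like away from $p$.  When
$p \equiv 3 \bmod 4$, they force $f$ to be a power series in $q^p$, and we
then use this sparseness at the primes dividing $N$.

\subsection{Summary of results}

Our main result puts no condition on the orders outside a single prime.

\begin{thm} \label{thm:main}
Suppose $B$ ramifies at a prime $p \not\equiv 3 \bmod 4$.  Then every genus of orders
of $B$ which are maximal at $p$ has property \textup{(H)}.  In particular, Hashimoto's
conjecture holds in level $(D,N)$ for every $N$.
\end{thm}

To state the result for the other algebras, call a prime $\ell$ \emph{$p$-small} if
\[ \ell \le 2p+1 \quad \text{or} \quad \ell < \tfrac 14 (p-1)^2. \]

\begin{thm} \label{thm:eichler}
Suppose all primes dividing $D$ are $3 \bmod 4$, and let $p$ be the largest of them.
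Then Hashimoto's conjecture holds in level $(D,N)$ in each of the following cases:
\begin{enumerate}[(i)]
\item $4 \mid N$ or $9 \mid N$;
\item $N$ has a $p$-small prime factor $\ell > 3$ with $\ell \equiv 3 \bmod 4$;
\item every prime $\ell$ with $\ell^2 \mid N$ is $p$-small.
\end{enumerate}
\end{thm}

\begin{cor} \label{cor:count}
For each $N$, Hashimoto's conjecture holds for all but finitely many $D$.  Among the
$\asymp X \log X$ levels $(D,N)$ with $DN \le X$, it holds for all but $O(X)$.
\end{cor}

We do not prove the conjecture in every level.  In the cases left over, all
primes dividing $D$ are $3 \bmod 4$ and $N$ is divisible by the square of a prime which is
not $p$-small.  The first such level is $(3,121)$.

The congruence condition in Theorem \ref{thm:main} reflects an actual difference
between the two kinds of algebras.

\begin{prop} \label{prop:example}
Suppose all primes dividing $D$ are $3 \bmod 4$, and let $\ell \nmid 2D$ be prime.
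Then the family of all orders of $B$ of reduced discriminant $D\ell^2$ does not have
property \textup{(H)}.
\end{prop}

The relation we construct involves more than one genus, so it does not
contradict the conjecture.  It does show that the cases left over cannot be settled by
working at the ramified primes alone.

Finally, in Section \ref{sec:L} we give an application.  If $F$ is a weight $2$
newform with $L(1,F) \ne 0$ and suitable Atkin--Lehner signs, in a level covered
above, then there is a newform $G$ of level dividing that of $F$ with
$L(\frac 12, F \times \Ad G) \ne 0$.

\section{Preliminaries} \label{sec:prelim}

In this section $\calG$ is any genus of orders in $B$, and $\Delta$ is their
reduced discriminant.  Let $\Theta(\calG)$ be the span of the $g_\calO$ for
$\calO \in \calG$, and $\Theta^0(\calG)$ its subspace of cusp forms.  The form $Q$ has
determinant $4\Delta^2$ and level dividing $4\Delta$ (this follows from the
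correspondence between orders and ternary forms, \cite[Chapter 22]{voight}).
So $\Theta(\calG)$ lies in the space $M_{3/2}(4\Delta)$ of weight $3/2$ forms on
$\Gamma_0(4\Delta)$ with trivial character.

The \emph{exponents} of a power series in $q$ are the $m$ for which the coefficient of
$q^m$ is nonzero, and $\ord$ denotes the least exponent.

\subsection{The restriction map}

Put
\[ \vartheta_0 = \sum_{t \text{ even}} q^{t^2} = 1 + 2q^4 + \cdots, \qquad
\vartheta_1 = \sum_{t \text{ odd}} q^{t^2} = 2q + 2q^9 + \cdots, \qquad
\vartheta^* = \vartheta_0 - \vartheta_1. \]
Let $g$ be a power series whose exponents are $0$ or $3 \bmod 4$, as is the case for $g_\calO$.
Write $g = g_0 + g_1$, where $g_0$ has the even exponents and $g_1$ the
odd ones, and set
\[ \rho(g) = g_0 \vartheta_0 + g_1 \vartheta_1. \]
Whenever we write $\rho(g)$, this condition on the exponents of $g$ is understood.
By \eqref{eq:r-a}, $\rho(g_\calO) = \theta_\calO(4\tau)$.  Hence $\calG$ has property (H) if and
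only if $\rho$ is injective on $\Theta(\calG)$.

\begin{lemma} \label{lem:ord}
If $g \ne 0$ and $\rho(g) = 0$, then $g_0$ and $g_1$ are nonzero and
$\ord g_0 = \ord g_1 + 1$.  In particular, $g$ has two consecutive exponents.
\end{lemma}

\begin{proof}
We have $g_0 = -g_1 \vartheta_1/\vartheta_0$ and $\vartheta_1/\vartheta_0 = 2q + \cdots$.
\end{proof}

\begin{lemma} \label{lem:cusp}
If $g \in \Theta(\calG)$ and $\rho(g) = 0$, then $g \in \Theta^0(\calG)$.
\end{lemma}

\begin{proof}
Write $g = \sum c_i g_{\calO_i}$.  The constant term of $\rho(g)$ gives $\sum c_i = 0$.
The lattices $\calO_i/\Z$ lie in one genus, so by Siegel's theorem their theta series
differ by cusp forms.
\end{proof}

\subsection{Forms of weight $3/2$} \label{sec:half}

Let $4 \mid M$.  For a prime $r \nmid M$, the Hecke operator $T(r^2)$ on the cuspidal space
$S_{3/2}(M)$ is
\begin{equation} \label{eq:hecke}
 \sum c(m) q^m \longmapsto
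 \sum \Bigl( c(r^2 m) + \leg{-m}{r} c(m) + r\, c(m/r^2) \Bigr) q^m
\end{equation}
\cite[Theorem 1.7]{shimura}.  These operators commute and are self-adjoint for the
Petersson product, which we normalize to be independent of the congruence subgroup.

Let $\calU(M) \subset S_{3/2}(M)$ be the subspace spanned by unary theta series.
Each $u \in \calU(M)$ is a finite sum
\begin{equation} \label{eq:unary}
 u = \sum_d u^{[d]}, \qquad u^{[d]} = \sum_{s \ge 1} s\, \psi_d(s) q^{ds^2} \in \calU(M),
\end{equation}
with $d$ squarefree and $\psi_d$ periodic.  The space $\calU(M)$ is Hecke stable, and the
eigenvalues of $T(r^2)$ on it are $\pm(r+1)$.  By the Shimura correspondence
(\cite{shimura}, \cite{sturm}, \cite{cipra}), each system of eigenvalues of the $T(r^2)$
on $\calU(M)^\perp$ is the system of $T_r$-eigenvalues of a weight $2$ newform whose level is
divisible only by primes dividing $M$.  In particular, these eigenvalues are at most
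$2\sqrt r < r+1$ in absolute value.

For an odd prime $p$ and $\eps \in \{0, +, -\}$, let $P_\eps$ be the operator on power series
which keeps just the terms $q^m$ with $\leg mp = 0$, $1$ or $-1$, respectively.  By
\eqref{eq:hecke}, $P_\eps$ commutes with $T(r^2)$ for $r \ne p$.  The next lemma is a
variant of results of Vign\'eras and Bruinier (see \cite{bruinier}).

\begin{lemma} \label{lem:half}
Let $u \in S_{3/2}(M)$ and $p \nmid M$.  If $P_- u = 0$, then $u \in \calU(M)$.
\end{lemma}

\begin{proof}
Recall from the proof of \cite[Theorem 1.7]{shimura} that $T(p^2)u$ is a sum of $p^2+p$
terms, indexed by the cosets in one double coset.  Of these, $p-1$ have the form
$\kappa \leg hp u(\tau + h/p)$ with $0 < h < p$ and a constant $\kappa \ne 0$, and they add
up to the middle term $\leg{-1}p (P_+ - P_-)u$ of \eqref{eq:hecke}.  As $u$ has
level $M$, all $p^2+p$ terms have the same inner product with $u$.  Therefore
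\[ \langle (P_+ - P_-) u, u \rangle
 = \leg{-1}p \frac{p-1}{p^2+p} \langle T(p^2) u, u \rangle. \]
It also follows that $\langle u(\tau + h/p), u \rangle$ is proportional to $\leg hp$ for
$0<h<p$.  Since $P_0 u$ is the average of $u(\tau + h/p)$ over $0 \le h < p$, this gives
$\langle P_0 u, u \rangle = \frac 1p \langle u, u \rangle$.  Hence
\[ \langle P_- u, u \rangle = \frac{p-1}{2p} \Bigl( \langle u,u \rangle
 - \leg{-1}p \frac{\langle T(p^2)u, u \rangle}{p+1} \Bigr). \]
So $P_- u = 0$ implies $|\langle T(p^2) u, u \rangle| = (p+1) \langle u,u \rangle$.  By the
eigenvalue bounds above, $u$ has no component in $\calU(M)^\perp$.
\end{proof}

\begin{lemma} \label{lem:unary}
If $u \in \calU(M)$ and $\rho(u) = 0$, then $u = 0$.
\end{lemma}

\begin{proof}
Decompose $u$ as in \eqref{eq:unary}.  Each $\rho(u^{[d]})$ is a weight $2$ cusp
form, say on $\Gamma_0(M')$, whose exponents have the form $ds^2 + t^2$.  Let $r \nmid M'$ be
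a prime which is inert in $\Q(\sqrt{-d})$.  These exponents have even valuation at $r$, so
$T_r \rho(u^{[d]})$ is a power series in $q^r$.  Its level is prime to $r$, so it is zero
\cite[Theorem 4.6.4]{miyake}.  Thus every newform contributing to $\rho(u^{[d]})$ has
complex multiplication by $\Q(\sqrt{-d})$.  A newform of weight $2$ has complex
multiplication by at most one field \cite{ribet}, and therefore $\rho(u) = 0$ implies
$\rho(u^{[d]}) = 0$ for each $d$.  No two of the numbers $ds^2$, $s \ge 1$, are
consecutive, so $u^{[d]} = 0$ by Lemma \ref{lem:ord}.
\end{proof}

\subsection{Forms of weight one}

For $4 \mid M$, write $S_1(M)$ for the space of weight one cusp forms on $\Gamma_0(M)$ with
character $\leg{-4}{\cdot}$.  Put $L = \mathrm{lcm}(16, 4\Delta)$.  The following is the
description of the kernel from \cite{AB:note}, in the form we will use.

\begin{lemma} \label{lem:wt1}
Let $g \in \Theta(\calG)$ with $\rho(g) = 0$.  Then $g = f \vartheta^*$ for some
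$f \in S_1(L)$ whose exponents are all $3 \bmod 4$.
\end{lemma}

\begin{proof}
Put $f = g_1/\vartheta_0$.  Its exponents are $3 \bmod 4$, and $g_0 = -f\vartheta_1$, so
$g = f\vartheta^*$.  The form $\vartheta^* = \eta(\tau)^2/\eta(2\tau)$ has weight $1/2$,
level $16$, trivial character, and no zeros in the upper half plane.  So $f$ is
holomorphic there and satisfies the transformation law of $S_1(L)$.

Let $y = \mathrm{Im}\, \tau$.  As a function of $4\tau$, the expression
$y^{1/2}(|\vartheta_0|^2 + |\vartheta_1|^2)$ is invariant under $\SL_2(\Z)$.  It is positive
and tends to infinity with $y$, so it is bounded below by a positive constant.
By Lemma \ref{lem:cusp}, $g_0$ and $g_1$ are cusp forms, so
\[ y|f|^2 \cdot y^{1/2}(|\vartheta_0|^2 + |\vartheta_1|^2) = y^{3/2}(|g_0|^2 + |g_1|^2) \]
is bounded.  Hence $y|f|^2$ is bounded, and $f$ is a cusp form.
\end{proof}

Conversely, $\rho(f\vartheta^*) = 0$ for any power series $f$ with exponents $3 \bmod 4$.

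\begin{lemma} \label{lem:old}
Let $4 \mid M$ and let $p \nmid M$ be prime.  Every $f \in S_1(pM)$ has the form
$f_1(\tau) + f_2(p\tau)$ with $f_1, f_2 \in S_1(M)$.
\end{lemma}

\begin{proof}
Otherwise there is a newform of weight one whose level is exactly divisible by $p$ and
whose character is unramified at $p$.  Its $p$-th coefficient satisfies
$a_p^2 = \pm p^{-1}$ by \cite[Theorem 4.6.17]{miyake}.  But the $L$-function of a weight one
newform is an Artin $L$-function \cite{DS}, so $a_p$ is an algebraic integer.
\end{proof}

\section{Primes of ramification} \label{sec:ram}

In this section $p \mid D$, and $\calG$ is a genus of orders which are maximal at $p$.
Thus $p$ exactly divides $\Delta$.

\subsection{Local conditions}

\begin{lemma} \label{lem:local}
Let $\sum a(m) q^m \in \Theta(\calG)$.  Then
\begin{enumerate}[(i)]
\item $a(p^2 m) = a(m)$ for all $m \equiv 0, 3 \bmod 4$;
\item $a(m) = 0$ if $p$ is odd and $\leg{-m}p = 1$.
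\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to treat $g_\calO$ and $m > 0$.  If $Q(x) = m$, then $\Z[x]$ is the quadratic order
of discriminant $-m$.  The prime $p$ cannot split in a subfield of $B$, which gives (ii).

For (i), suppose $Q(x) = p^2m$.  Then $\Z[x]$ has index $p$ in a quadratic order $R \subset B$.
Since $\calO_p$ consists of all integral elements of $B_p$, we have $R \subset \calO$, so
$x \in \Z + p\calO$.  Thus multiplication by $p$ on $\calO/\Z$ is a bijection from the solutions of
$Q = m$ to those of $Q = p^2m$.
\end{proof}

This is already enough when $p=2$.

\begin{prop} \label{prop:two}
If $p = 2$, then $\rho$ is injective on $\Theta(\calG)$.
\end{prop}

\begin{proof}
The series $g_\calO$ and $\rho(g_\calO)$ have integer coefficients.  So if the kernel is
nonzero, it contains a series $g = \sum a(m)q^m$ with integer coefficients which are not all
even.  Since $\vartheta_1/\vartheta_0 \in 2\Z[[q]]$, all coefficients of
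$g_0 = -g_1\vartheta_1/\vartheta_0$ are even.  Then $a(m) = a(4m)$ is even for every
exponent $m$, a contradiction.
\end{proof}

\subsection{Hecke eigenvalues} \label{sec:hecke}

Fix $\calO \in \calG$.  Let $\Cl(\calO) = B^\times \backslash \hat B^\times / \hat \calO^\times$
be its set of locally principal right ideal classes.  For $i \in \Cl(\calO)$, let $\calO_i$ be
the left order of an ideal in the class, and put $w_i = |\calO_i^\times|/2$.  Every order in
$\calG$ is isomorphic to some $\calO_i$.  So, writing $M(\calO)$ for the space of complex
functions on $\Cl(\calO)$, we have a surjection
\begin{equation} \label{eq:lift}
 M(\calO) \to \Theta(\calG), \qquad
 \phi \mapsto g_\phi = \sum_i \frac{\phi(i)}{w_i} g_{\calO_i}.
\end{equation}
By Eichler's commutation relation (cf.\ \cite[Section 12]{gross}), for $r \nmid 2\Delta$ this map
carries the Brandt operator $T_r$ to $T(r^2)$.  We recall the reason.  Identify $\calO/\Z$
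with a lattice $\Lambda$ of trace zero elements via $x \mapsto 2x - \tr x$, and let
$y \in r^{-1}\Lambda$ have norm $m \in \Z$.  Among the lattices of the $r+1$ orders adjacent to
$\calO$ at $r$, the number containing $y$ is $1$ if $y \notin \Lambda$, is $1 + \leg{-m}r$ if
$y \in \Lambda \smallsetminus r\Lambda$, and is $1+r$ if $y \in r\Lambda$.  Summing over $y$
gives \eqref{eq:hecke}.

We also have the decomposition
\begin{equation} \label{eq:decomp}
 M(\calO) = \bigoplus_\pi \pi^{\hat \calO^\times},
\end{equation}
over the automorphic representations $\pi$ of $B^\times$ with trivial central character and
trivial component at infinity (see, e.g., \cite[Section 4]{martin}).  It is orthogonal
for the inner product with weights $w_i^{-1}$.

\begin{prop} \label{prop:special}
The space $\Theta^0(\calG)$ has a basis of eigenforms for the $T(r^2)$, $r \nmid 2\Delta$,
each of which has the eigenvalues of a weight $2$ newform of level divisible by $p$.
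\end{prop}

\begin{proof}
The space $\Theta^0(\calG)$ is Hecke stable, so it has a basis of eigenforms.  By
\eqref{eq:lift}, such an eigenform $g$ has the eigenvalues of some $\pi$ in
\eqref{eq:decomp}.  As $\calO_p$ is maximal, $\pi_p$ is an unramified character of
$B_p^\times$.  If $\pi$ is infinite dimensional, its Jacquet--Langlands transfer \cite{JL} is
generated by a weight $2$ newform and is an unramified twist of the Steinberg representation at $p$.
The level of that newform is then divisible by $p$.

If $\pi$ is one dimensional, its eigenvalues are $\pm(r+1)$, so $g \in \calU(4\Delta)$.
Write $g$ as in \eqref{eq:unary}, and suppose $\psi_d(s) \ne 0$.  Lemma \ref{lem:local}(i) gives
$\psi_d(p^j s) = p^{-j}\psi_d(s)$ for all $j \ge 0$, which is impossible since $\psi_d$ is
periodic.  So this case does not occur.
\end{proof}

\subsection{The kernel at an odd prime}

The next result and Proposition \ref{prop:two} together prove Theorem \ref{thm:main}.

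\begin{thm} \label{thm:kernel}
Suppose $p$ is odd.  Let $g \in \Theta(\calG)$ satisfy $\rho(g) = 0$, and write
$g = f\vartheta^*$ as in Lemma \ref{lem:wt1}.
\begin{enumerate}[(i)]
\item If $p \equiv 1 \bmod 4$, then $g = 0$.
\item If $p \equiv 3 \bmod 4$, then $f$ is a power series in $q^p$.
\end{enumerate}
\end{thm}

\begin{proof}
Since $p$ exactly divides $L$, Lemma \ref{lem:old} gives $f = f_1(\tau) + f_2(p\tau)$ with
$f_1, f_2 \in S_1(L/p)$.  Delete from $f_1(\tau)$ and from $f_2(p\tau)$ all terms whose exponent
is not $3 \bmod 4$.  This does not change their sum.  It replaces $f_1$ by a combination of its
twists by the characters mod $4$, so now $f_1 \in S_1(M)$ with $M = 16L/p$.  Put
\[ u = f_1 \vartheta^*, \qquad v = f_2(p\tau)\vartheta^*. \]
Then $g = u + v$, where $u \in S_{3/2}(M)$, $p \nmid M$ and $\rho(u) = 0$.  Every exponent of
$v$ is congruent to a square mod $p$.  Hence
\begin{equation} \label{eq:key}
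 P_- g = P_- u.
\end{equation}

Suppose $p \equiv 1 \bmod 4$.  Consider the operators $T(r^2)$ for $r \nmid pM$.  By
Proposition \ref{prop:special}, their systems of eigenvalues on $\Theta^0(\calG)$ come from
newforms of level divisible by $p$.  By Section \ref{sec:half}, their systems on
$S_{3/2}(M)$ have the form $\pm(r+1)$ or come from newforms of level prime to $p$.  By
strong multiplicity one, these two finite sets of systems are disjoint.  So some
polynomial $T$ in the $T(r^2)$ acts as the identity on $\Theta^0(\calG)$ and as zero on
$S_{3/2}(M)$.  Since $g \in \Theta^0(\calG)$ by Lemma \ref{lem:cusp}, and $T$ commutes with
$P_-$, applying $T$ to \eqref{eq:key} gives $P_- g = 0$.  As $-1$ is a square mod $p$, Lemma
\ref{lem:local}(ii) says that $P_+ g = 0$.  Hence all exponents of $g$ are divisible by $p$,
and $g=0$ by Lemma \ref{lem:ord}.

Suppose $p \equiv 3 \bmod 4$.  Now Lemma \ref{lem:local}(ii) says that $P_- g = 0$, so
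$P_- u = 0$ by \eqref{eq:key}.  Then $u \in \calU(M)$ by Lemma \ref{lem:half}, and $u = 0$ by
Lemma \ref{lem:unary}.  Thus $f_1 = 0$.
\end{proof}

\section{The remaining algebras} \label{sec:eichler}

In this section all primes dividing $D$ are $3 \bmod 4$, and $p$ is the largest of them.
Until Section \ref{sec:example}, $\calG$ is the genus of Eichler orders of level $(D,N)$,
and $g \in \Theta(\calG)$ satisfies $\rho(g) = 0$.  Write $g = f\vartheta^*$ as in Lemma
\ref{lem:wt1}.  By Theorem \ref{thm:kernel}(ii), all exponents of $f$ lie in a single
residue class mod $4p$.

If $\ell^k \parallel N$, we may identify $\calO_\ell$ with the ring of matrices
$x = \left( \begin{smallmatrix} a & b \\ \ell^k c & d \end{smallmatrix} \right)$ with
$a,b,c,d \in \Z_\ell$.  Then $Q(x) = -(a-d)^2 - 4\ell^k bc$.  So every exponent $m$ of $g$
satisfies
\begin{equation} \label{eq:support}
 m \equiv -s^2 \bmod 4\ell^k \Z_\ell \quad \text{for some } s \in \Z_\ell.
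\end{equation}

\subsection{The primes $2$ and $3$}

\begin{lemma} \label{lem:49}
If $4 \mid N$ or $9 \mid N$, then $g = 0$.
\end{lemma}

\begin{proof}
Suppose $4 \mid N$.  By \eqref{eq:support}, the exponents of $g_1$ are $7 \bmod 8$, and
$g_0 = X + Y$, where $X$ and $Y$ have exponents $0$ and $12 \bmod 16$.  Likewise
$\vartheta_0 = A + A'$, where $A$ and $A'$ are nonzero and have exponents $0$ and
$4 \bmod 16$.  The exponents of $g_1\vartheta_1$ are divisible by $8$.  So the parts of
$\rho(g)$ with exponents $4$ and $12 \bmod 16$ are $XA'$ and $YA$.  Hence $g_0 = 0$, and
$g = 0$ by Lemma \ref{lem:ord}.

Suppose $9 \mid N$.  By \eqref{eq:support}, $g = g' + g''$, where the exponents of $g'$ are
divisible by $9$ and those of $g''$ are $2 \bmod 3$.  The part of $\rho(g)$ with exponents
$1 \bmod 3$ comes from $g'$ and the terms $q^{t^2}$ with $3 \nmid t$.  Thus
\[ g'_0 \cdot (2q^4 + \cdots) + g'_1 \cdot (2q + \cdots) = 0. \]
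If $g' \ne 0$, this gives $\ord g'_1 = \ord g'_0 + 3$, although both are divisible by $9$.
So all exponents of $g$ are $2 \bmod 3$, and $g = 0$ by Lemma \ref{lem:ord}.
\end{proof}

\subsection{Lowering the level of the weight one form}

Because $f$ is sparse, the first terms of $f\vartheta^*$ cannot cancel.

\begin{lemma} \label{lem:sparse}
Let $h \ne 0$ be a power series whose exponents lie in one class mod $4p$, and let $c$ be
prime to $2p$.  Then, for $0 \le t \le p$, the number $\ord h + c^2t^2$ is an exponent of
$h(\tau)\vartheta^*(c^2\tau)$.
\end{lemma}

\begin{proof}
A term $q^{c^2 s^2}$ of $\vartheta^*(c^2\tau)$ contributes to this coefficient only if
$|s| \le t$ and $s^2 \equiv t^2 \bmod 4p$.  The congruence means $s \equiv \pm t \bmod 2p$,
so $s = \pm t$.  These values of $s$ contribute with the same sign.
\end{proof}

The next lemma is a standard smoothed P\'olya--Vinogradov estimate.

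\begin{lemma} \label{lem:weil}
Let $\ell \ge 5$ be a $p$-small prime, and suppose $\ell \nmid e$.  Then
$\leg{e+t^2}{\ell}$ takes both values $\pm 1$ for $0 \le t \le p$.
\end{lemma}

\begin{proof}
Put $\chi(t) = \leg{e+t^2}{\ell}$.  This function has at most two zeros mod $\ell$, and its
sum over a period is $-1$.  So it takes each value $\pm 1$ at least $(\ell-3)/2$ times in a
period.  As $\chi$ is even, this settles the case $\ell \le 2p+1$.

Now let $2p+1 < \ell < \frac 14(p-1)^2$.  Set $w(t) = 1 - |t|/(p+1)$ for $|t| \le p$, and extend
$w$ by zero to a function on $\Z/\ell\Z$.  It has a Fourier expansion
$w(t) = \sum_a \hat w(a) e^{2\pi i at/\ell}$ with $\hat w(a) \ge 0$ and
$\sum_a \hat w(a) = w(0) = 1$.  By Weil's bound,
$|\sum_{t \bmod \ell} \chi(t) e^{2\pi i at/\ell}| \le 2\sqrt \ell$ for every $a$.  Hence
$|\sum_t w(t)\chi(t)| \le 2\sqrt \ell < p-1$.  If $\chi$ omitted one of the values $\pm 1$ for
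$|t| \le p$, the left side would be at least $\sum_t w(t) - 2 = p-1$.
\end{proof}

\begin{prop} \label{prop:descent}
Let $\ell \ge 5$ be a $p$-small prime with $\ell^k \parallel N$, $k \ge 1$.
\begin{enumerate}[(i)]
\item If $\ell \equiv 3 \bmod 4$, then $f = 0$.
\item If $\ell \equiv 1 \bmod 4$, then all exponents of $f$ are divisible by $\ell^k$.
\end{enumerate}
\end{prop}

\begin{proof}
Assume $f \ne 0$.

Let $\ell \equiv 3 \bmod 4$.  By \eqref{eq:support}, no exponent of $g$ is a nonzero
square mod $\ell$.  By Lemma \ref{lem:sparse}, $e + t^2$ is an exponent of $g$ for
$e = \ord f$ and $0 \le t \le p$.  If $\ell \mid e$, taking $t=1$ gives a contradiction.  If
$\ell \nmid e$, we contradict Lemma \ref{lem:weil}.

Let $\ell \equiv 1 \bmod 4$.  Let $j$ be the least $\ell$-adic valuation of an exponent
of $f$, and suppose $j < k$.  Write $f = f' + f''$, where $f' \ne 0$ consists of the terms
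whose exponent has valuation exactly $j$.  Put $c = \ell^{\lceil j/2 \rceil}$.  The part of $g$
with exponents divisible by $\ell^j$ is $f(\tau)\vartheta^*(c^2\tau)$.  By \eqref{eq:support},
if an exponent $m$ of $g$ has valuation exactly $j$, then $j$ is even and $m/\ell^j$ is a square
mod $\ell$.

If $j$ is odd, the part of $g$ with exponents of valuation exactly $j$ is
$f'(\tau)\vartheta^*(c^2\tau)$.  This is nonzero, a contradiction.

If $j$ is even, then $c^2 = \ell^j$.  Every exponent $m$ of $f(\tau)\vartheta^*(c^2\tau)$
satisfies $\leg{m/\ell^j}{\ell} \ne -1$.  The same is true of $f''(\tau)\vartheta^*(c^2\tau)$,
whose exponents are of the form $\ell^j t^2 \bmod \ell^{j+1}$.  So it is true of the difference
$f'(\tau)\vartheta^*(c^2\tau)$.  Put $e = (\ord f')/\ell^j$, which is prime to $\ell$.
Lemma \ref{lem:sparse} now gives $\leg{e+t^2}{\ell} \ne -1$ for $0 \le t \le p$, contrary to
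Lemma \ref{lem:weil}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eichler}]
Case (i) is Lemma \ref{lem:49}, and case (ii) is Proposition \ref{prop:descent}(i).  In case
(iii) we may assume $4 \nmid N$ and $9 \nmid N$.  Let $N_2$ be the product of the prime
powers $\ell^k \parallel N$ with $k \ge 2$.  By Proposition \ref{prop:descent}, $f$ is a
power series in $q^{N_2}$.  Hence $f(\tau) = h(N_2\tau)$ with $h \in S_1(L/N_2)$
\cite[Theorem 4.6.4]{miyake}.  Now $L/N_2$ is $16$ times an odd squarefree number.  By repeated
use of Lemma \ref{lem:old}, $h$ is a sum of forms $h'(d\tau)$ with $h' \in S_1(16)$.  The
square of such an $h'$ is a weight $2$ cusp form on $\Gamma_0(16)$, and $X_0(16)$ has genus
zero.  So $f = 0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:count}]
Let $(D,N)$ be a level not covered by Theorems \ref{thm:main} and \ref{thm:eichler}, and let $p$
be the largest prime factor of $D$.  Then $\ell^2 \mid N$ for a prime
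$\ell \ge \frac 14(p-1)^2$.  For fixed $N$ this bounds $p$, and hence the squarefree
number $D$.  For fixed $D$, it leaves $O(X/(Dp^2))$ values $N \le X/D$.  The sum of $1/D$ over
squarefree $D$ with largest prime factor $p$ is $O((\log p)/p)$, and
$\sum_p (\log p)/p^3$ converges.
\end{proof}

\subsection{A relation between different genera} \label{sec:example}

\begin{proof}[Proof of Proposition \ref{prop:example}]
Since $D$ has an odd number of prime factors, $D \equiv 3 \bmod 4$.  The algebra $B$ has a basis
$1,i,j,k$ with $i^2 = -1$, $j^2 = -D$ and $k = ij = -ji$, and
\[ \calM = \{ \tfrac 12(a + bj) : a, b \in \Z[i], \ a \equiv b \bmod 2 \} \]
is a maximal order.  We have $\calM/\ell\calM = \F_\ell \oplus V$, where $V$ has basis $i,j,k$.
For a subspace $W \subset V$, let $\calM_W$ be the preimage of $\F_\ell \oplus W$ in $\calM$.
This lattice contains $\Z$, and we define $\theta_{\calM_W}$ and $g_{\calM_W}$ by the same
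formulas as for an order.

Squares of elements of $V$ are scalars.  So for a line $\lambda \subset V$, the lattice
$\calM_\lambda$ is an order, of reduced discriminant $D\ell^2$.  If $W$ is a plane, counting
over its $\ell+1$ lines gives
\[ \sum_{\lambda \subset W} \theta_{\calM_\lambda} = \theta_{\calM_W} + \ell\, \theta_{\calM_0},
\qquad
\sum_{\lambda \subset W} g_{\calM_\lambda} = g_{\calM_W} + \ell\, g_{\calM_0}. \]
Take $W = \langle i,j \rangle$ and $W' = \langle i,k \rangle$.  Left multiplication by $i$ is an
isometry from $\calM_W$ onto $\calM_{W'}$.  Hence
\[ \sum_{\lambda \subset W} \theta_{\calM_\lambda}
 = \sum_{\lambda \subset W'} \theta_{\calM_\lambda}. \]
On the other hand, $Q(\frac 12(a+bj)) = (\mathrm{Im}\, a)^2 + D|b|^2$, and
$\mathrm{Im}\, a \equiv \mathrm{Im}\, b \bmod 2$.  So the only solutions of $Q = D$ in
$\calM/\Z$ are $\pm \frac 12(1+j)$.  They lie in $\calM_W$ and not in $\calM_{W'}$.  Thus
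$g_{\calM_W} \ne g_{\calM_{W'}}$, and the corresponding relation among the $g_{\calM_\lambda}$
fails.
\end{proof}

\begin{rem}
The ternary lattices $\calM_W/\Z$ and $\calM_{W'}/\Z$ agree away from $\ell$, and at $\ell$ they
are conjugate under $1+i$.  So $g_{\calM_W} - g_{\calM_{W'}}$ is a nonzero cusp form in the
kernel of $\rho$.  It satisfies all the conditions at primes dividing $D$ that were used in
Section \ref{sec:ram}.
\end{rem}

\section{A nonvanishing application} \label{sec:L}

As in squarefree level (cf.\ \cite{AB:crelle}), property (H) has a consequence for
$L$-values.  The $L$-functions of degree greater than $2$ below are normalized to have
center $\frac 12$.

\begin{cor}
Let $(D,N)$ be a level covered by Theorem \ref{thm:main} or Theorem \ref{thm:eichler}.  Let $F$
be a weight $2$ newform on $\Gamma_0(DN)$ with Atkin--Lehner eigenvalue $-1$ at the primes
dividing $D$ and $+1$ at the primes dividing $N$.  If $L(1,F) \ne 0$, then there is a weight $2$
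newform $G$ on $\Gamma_0(DN')$, for some $N' \mid N$, such that
$L(\frac 12, F \times \Ad G) \ne 0$.
\end{cor}

\begin{proof}
Let $\calO$ be an Eichler order of level $(D,N)$, and let $\phi \in M(\calO)$ correspond to $F$
under Jacquet--Langlands.  By the sign conditions, $\phi$ is invariant under the normalizer of
$\hat \calO$.

Consider imaginary quadratic fields $K$ of discriminant $-m < -4$ in which the primes dividing
$D$ are inert and the primes dividing $N$ split.  The twist $F \otimes \chi_K$ has the same root
number as $F$, namely $+1$.  By \cite[Theorem B]{FH}, we can choose such a $K$ with
$L(1, F \otimes \chi_K) \ne 0$.  The number $a_{\calO_i}(m)/w_i$ counts the embeddings of the ring
of integers of $K$ in $\calO_i$ up to conjugation by units.  So the $m$-th coefficient of
$g_\phi$ is a power of $2$ times the period of $\phi$ over the class group of $K$.  By the
explicit Waldspurger formula \cite[Theorem 1.2]{CST}, the squared absolute value of this period
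is a nonzero multiple of $L(1,F)L(1,F \otimes \chi_K)$.  Hence $g_\phi \ne 0$.

By property (H), $\sum_i \phi(i) w_i^{-1} \theta_{\calO_i} \ne 0$.  Its constant term
vanishes, as $\phi$ is orthogonal to the constants.  For $n \ge 1$, the number
$r_{\calO_i}(n)/2w_i$ is the $i$-th diagonal entry of the Brandt operator $T_n$.  So for some
$n$, the operator $\psi \mapsto \phi \cdot T_n\psi$ on $M(\calO)$ has nonzero trace.  Since
$T_n$ is a sum of double coset operators, it preserves each summand of \eqref{eq:decomp}.
Therefore some $\pi$ contains vectors $\psi_1, \psi_2$ with
$\langle \phi\psi_1, \psi_2 \rangle \ne 0$.  This $\pi$ is not one dimensional, again because
$\phi$ is orthogonal to the constants.  So it corresponds to a newform $G$ of level $DN'$ with
$N' \mid N$.  By Ichino's formula \cite{ichino}, the nonvanishing of the trilinear period implies
\[ L(\tfrac 12, F \times G \times G) = L(\tfrac 12, F \times \Ad G)\, L(1,F) \ne 0. \qedhere \]
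\end{proof}

\end{document}
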